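# Gaussian bounds for the density of fractional SDEs with singular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from above and below the density of weak solutions to elliptic stochastic differential equations in $\mathbb R^m$ driven by a fractional Brownian motion, when the drift is an unbounded function or a measure. The noise is additive with Hurst parameter $H\in(0,1)$, or multiplicative with $H>1/4$. We cover the whole scaling-subcritical range, which is $Hm/p+1/q<1-H$ for drifts in $L^q_tL^p_x$, and the exponents in our bounds are optimal. For additive noise, the Gaussian lower bound holds throughout this range, while the Gaussian upper bound holds for all such drifts if and only if $Hm/p\le1/2$. Both fail on the critical line. We also obtain two-sided Gaussian bounds for additive equations with distributional drift of regularity $\gamma>\frac12-\frac1{2H}$. The proofs use no Malliavin derivatives.

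## 1. Introduction

Fix $H\in(0,1)$ and let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H$. This article is about the density $p_t$ of solutions to the equation in $\mathbb R^m$

$$X_t=a+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,\qquad t\in[0,1].\tag{1.1}$$

For Brownian noise, two-sided Gaussian bounds on $p_t$ survive the addition of very singular drifts, provided that these are negligible at small scales [20, 29]. For $H\ne1/2$, the closest results we know are the following.

1. *Smooth coefficients.* Besalú, Kohatsu-Higa and Tindel [4] studied Gaussian lower bounds for scalar equations, and for elliptic systems with $H>1/2$. For $H>1/4$, upper bounds are proved in [3], and a lower bound for $|y-a|\le t^H$ and small $t$ in [19]. Tails are studied in [5, 6, 11].
2. *Additive noise, irregular drift.* Li, Panloup and Sieber [24] obtained two-sided bounds for Hölder drifts of exponent $\gamma>1-\frac1{2H}$, and for locally bounded measurable drifts when $H<1/2$. Anzeletti, Galeati, Richard and Tanré [1] reached distributions of regularity $\gamma>1-\frac1{2H}$ when $H<1/2$. Both papers remove the drift by Girsanov's theorem.

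Solutions exist far beyond these regimes. With additive noise they exist for $b\in L^p$ when $m/p<1/H-1$, and this exponent is sharp [9]. See [7, 8] for time-dependent drifts and [10, 18] for distributions. By comparison, [1] covers $L^p$ drifts when $m/p<\frac1{2H}-1$. Our aim is to determine what becomes of the Gaussian bounds in the full range, for additive and for multiplicative noise.

**Hypothesis 1.1.** There are constants $0<\lambda\le\Lambda$ with $\lambda\,\mathrm{Id}\le\sigma\sigma^*\le\Lambda\,\mathrm{Id}$, and one of the following holds:

- (I) $\sigma$ is constant and $H\in(0,1)$.
- (II) $H>1/2$ and $\sigma$ is $\rho$-Hölder continuous, with $1/H-1<\rho\le1$.
- (III) $H\in(1/4,1/2]$ and $\sigma\in C_b^4$.

In cases (I) and (III) we set $\rho=1$. For a function or a vector measure $\mu$ on $\mathbb R^m$, define the Morrey norm

$$\|\mu\|_\alpha=\sup_{x\in\mathbb R^m,\ 0<R\le1}R^{\alpha-m}\,|\mu|(\{z:|z-x|\le R\}).$$

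**Hypothesis 1.2.** For some $\alpha\in(0,m]$, $q\in(1,\infty]$ and $\beta\in L^q([0,1])$, we have $\|b(t,\cdot)\|_\alpha\le\beta(t)$ for all $t$, and

$$\kappa:=1-H-H\alpha-\frac1q>0.\tag{1.2}$$

Drifts in $L^q_tL^p_x$ correspond to $\alpha=m/p$, with any small $\alpha$ if $p=\infty$. Finite measures correspond to $\alpha=m$. Condition (1.2) says that the drift is subcritical under the scaling of $B$.

A *weak solution* is a continuous adapted process $X=a+A+\int\sigma(X)\,dB$, where $A$ is continuous, adapted and of finite variation. If $b$ is a function, we require $A_t=\int_0^tb(s,X_s)\,ds$, with an absolutely convergent integral. If $b$ is a measure, we require $A$ to be the uniform limit in probability of $\int_0^\cdot b^\varepsilon(s,X_s)\,ds$, where $b^\varepsilon$ is a spatial mollification. The integral against $B$ is specified in Section 2.3.

**Theorem 1.3.** *Assume Hypotheses 1.1 and 1.2, and let $X$ be any weak solution of (1.1). For every $t\in(0,1]$, $X_t$ has a Hölder continuous density $p_t$. Put*

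$$r=\frac{|y-a|}{t^H},\qquad \Theta=\begin{cases}1&\text{in case (I)},\\ 1+|y-a|&\text{in cases (II) and (III)}.\end{cases}$$

*Then, for all $y\in\mathbb R^m$,*

$$p_t(y)\ge \frac{c}{t^{Hm}}\exp\Big(-C\,r^2\,\Theta^{(2H-1)_+}\Big),\tag{1.3}$$

$$p_t(y)\le \frac{C}{t^{Hm}}\exp\Big(-c\min\big\{r^2\,\Theta^{-(1-2H)_+},\ r^{1/(H\alpha)}\big\}\Big).\tag{1.4}$$

*The constants $c,C>0$ depend only on $H,m,d,\sigma,\alpha,q$ and $\|\beta\|_{L^q}$.*

The lower bound is therefore Gaussian for every subcritical drift when the noise is additive or $H\le1/2$. The upper bound contains a second exponent, which matters when $H\alpha>1/2$. By (1.2) this can only occur for $H<1/2$, so it has no Brownian counterpart. The next theorem shows that the phenomenon is real.

**Theorem 1.4.** *In (i) and (ii), let $m=d$, $\sigma=\mathrm{Id}$ and $\alpha=m/p$.*

*(i) Let $1\le p<\infty$ and $H\alpha<1-H$. There are $b\in L^\infty_tL^p_x$ and $R_n\to\infty$ such that every weak solution started from $0$ satisfies*
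$$\mathbf P(|X_1|\ge R_n)\ge\exp\big(-R_n^{1/(H\alpha)+o(1)}\big).$$
*In particular, the Gaussian upper bound fails if $H\alpha>1/2$.*

*(ii) Let $Hm/p+1/q=1-H$. There are bounded drifts, smooth in space and tending to $0$ in $L^q_tL^p_x$, for which neither (1.3) nor any bound $p_1(y)\le C\exp(-c|y-a|^c)$ holds with constants independent of the drift and of $a$.*

*(iii) Let $H>1/2$, $m=1$, $d=2$, $b=0$, $a=0$ and $\sigma(x)=(\cos x,\sin x)$. Then $\mathbf P(X_1\ge R)\le C\exp(-cR^{1+2H})$ for $R\ge0$.*

Part (iii) shows that the power of $\Theta$ in (1.3) cannot be lowered. It follows that the bound of [4, Theorem 1.2(III)], which is stated at all points, cannot hold at large distances. Theorem 1.3 confirms it for bounded $|y-a|$. We claim no novelty for the exponent $1+2H$, for which see [5, 6, 11]. For $1/4<H<1/2$, the power of $\Theta$ in (1.4) is optimal by the tail estimate of [5], applied to the elliptic system $(B^1,\int\phi(B^1)\,dB^2+B^3)$.

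For additive noise, the method also handles drifts of infinite variation.

**Theorem 1.5.** *In case (I), let $X=a+A+\sigma B$, where $A$ is any continuous adapted process with $A_0=0$ and*

$$\mathbf E\big[\,|A_u-A_s|\ \big|\ \mathcal F_s\big]\le M(u-s)^\vartheta\quad\text{for all }s<u,\qquad\text{where }\vartheta>\max\{H,\tfrac12\}.\tag{1.5}$$

*Then $X_t$ has a Hölder continuous density, and*

$$c\,t^{-Hm}e^{-Cr^2}\le p_t(y)\le C\,t^{-Hm}e^{-cr^2}.\tag{1.6}$$

*In particular, let $\frac12-\frac1{2H}<\gamma<0$. Then (1.6) holds for every weak limit of solutions to (1.1) whose drifts are bounded and Lipschitz in space and stay in a bounded set of $L^\infty_tC^\gamma_x$.*

For $H\le1/2$ and autonomous $b\in C^\gamma$, this includes the unique weak solution of [10], in the whole range treated there. We do not study existence or uniqueness, and the proofs need neither.

The argument has three parts.

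1. As in [2, 4, 21], we approximate $X_t$ by conditionally Gaussian variables. Those works differentiate the remainder. We only use that it is small, as is done in [12, 15, 28] to prove existence and regularity of densities. Along a dyadic approach to time $t$, each step changes the density by a small multiple of an average of the previous one, so pointwise bounds propagate.
2. The same recursion, run in a dual Morrey norm, gives a self-improving estimate on the variation of $A$. The usefulness of this variation was observed in [9].
3. Upper bounds then follow from an entropy argument, and lower bounds from a feedback control.

Section 2 collects facts on fBm. Section 3 contains the discretization and Section 4 the estimates on the drift. The two bounds of Theorem 1.3 are proved in Sections 5 and 6. Theorems 1.5 and 1.4 are proved in Sections 7 and 8.

**Notation.** For a path $f$ and $I=[s,u]$, we write $f_{s,u}=f_I=f_u-f_s$ for the increment and $|f|_{s,u}=|f|_I$ for the total variation. We set $\mathbf E_s=\mathbf E[\,\cdot\,|\mathcal F_s]$ and $1/q'=1-1/q$. The positive constants $c,C$ may change from line to line. We assume, without loss, that $\beta\ge1$ on $[0,1]$, and extend $\beta$ by $0$.

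## 2. Stochastic calculus for fractional Brownian motion

### 2.1. Volterra representation and Cameron–Martin space

The filtration $(\mathcal F_t)$ satisfies the usual conditions, and $B$ is an $(\mathcal F_t)$-fBm. This means that $B_t=\int_0^tK(t,s)\,dW_s$, where $W$ is an $(\mathcal F_t)$-Brownian motion and $K$ is the kernel of [26, Chapter 5]. The explicit formula for $K$ gives $K(t,s)\ge c(t-s)^{H-1/2}$. Given $\mathcal F_s$, the vector $B_t$ is Gaussian with covariance $v(s,t)\,\mathrm{Id}$, where

$$c(t-s)^{2H}\le v(s,t):=\int_s^tK(t,z)^2dz\le(t-s)^{2H}.\tag{2.1}$$

The Cameron–Martin space $\mathcal H$ consists of the paths $h_t=\int_0^tK(t,s)\psi_s\,ds$, with $\|h\|_{\mathcal H}=\|\psi\|_{L^2}$. The restriction of $\psi$ to $[0,s]$ is determined by that of $h$. By the spectral representation of fBm (see [27]),

$$\|h\|_{\mathcal H}^2=c_H\min\int_{\mathbb R}|\xi|^{2H-1}|\hat f(\xi)|^2d\xi,\tag{2.2}$$

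where $f$ runs over the derivatives of the extensions of $h$ to $\mathbb R$.

Fix a smooth nondecreasing $\phi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $I=[s,u]$, set $\phi^I(t)=\phi((t-s)/(u-s))$. Put $q_H=\max\{1,2/(1+2H)\}$.

**Lemma 2.1.** *(i) If $I_1,\dots,I_N$ are consecutive intervals of length $\tau$ and $|\xi_j|\le1$, then*
$$\Big\|\sum_j\xi_j\phi^{I_j}\Big\|_{\mathcal H}\le C\tau^{-H}N^{\max\{1/2,\,1-H\}}.$$

*(ii) If $H\ge1/2$, then $|h|_{0,t}\le t^H\|h\|_{\mathcal H}$.*

*(iii) If $H<1/2$, there is a superadditive function $\mathfrak e$ with $\mathfrak e(0,1)\le C\|h\|^2_{\mathcal H}$ such that*
$$\|h\|^2_{q_H\text{-var};[s,u]}\le(u-s)^{2H}\mathfrak e(s,u),\qquad\int_s^u|\psi|^2\le\mathfrak e(s,u).$$

*Proof.* (i) By scaling in (2.2), take $\tau=1$. The derivative $f$ of the sum satisfies $\|f\|_{L^2}^2+\|f'\|_{L^2}^2\le CN$ and $|\hat f|\le CN$. For $H\ge1/2$, use $|\xi|^{2H-1}\le1+\xi^2$. For $H<1/2$, split the integral at $|\xi|=1/N$.

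(ii) Increments of fBm are nonnegatively correlated. So for a partition $(I_i)$ of $[0,t]$ and unit vectors $\xi_i$, the variance of $\sum\xi_i\cdot B_{I_i}$ is at most $t^{2H}$. Hence $|\sum\xi_i\cdot h_{I_i}|\le t^H\|h\|_{\mathcal H}$.

(iii) By (2.2), the Gagliardo seminorm of $h$ in $W^{H+1/2,2}$ is at most $C\|h\|_{\mathcal H}$. The embedding of [16] gives the first inequality, with $\mathfrak e(s,u)$ a multiple of the squared seminorm on $[s,u]$. Add $\int_s^u|\psi|^2$ to it. ∎

### 2.2. Changes of measure

Call a probability $\mathbf Q\ll\mathbf P$ a *shift* if $\tilde W=W-\int\psi\,ds$ is an $(\mathcal F_t)$-Brownian motion under $\mathbf Q$, for some progressive $\psi$ with paths in $L^2$. Let $h$ be the corresponding element of $\mathcal H$. Then $\tilde B=B-h$ is an $(\mathcal F_t)$-fBm under $\mathbf Q$. A tilde will mark quantities built from $\tilde B$.

**Lemma 2.2.** *(i) If $h$ is adapted and $\|h\|_{\mathcal H}\le R$ surely, then $h$ is associated with a shift $\mathbf Q$, and $\mathbf Q(E)^2\le e^{R^2}\mathbf P(E)$ for all events $E$.*

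*(ii) If $\mathbf P(E)=e^{-J}>0$, then $\mathbf Q=\mathbf P(\,\cdot\,|E)$ is a shift, and $\mathbf E^{\mathbf Q}\|h\|_{\mathcal H}^2\le2J$.*

*Proof.* Part (i) follows from Girsanov's theorem and the Cauchy–Schwarz inequality. Part (ii) is Föllmer's estimate [14]. Girsanov's theorem for absolutely continuous measures provides $\psi$. Let $\psi^n$ be $\psi$ killed when $\int|\psi|^2$ reaches $n$, and let $\mathcal E_n$ be the stochastic exponential of $\int\psi^ndW$. Then
$$\tfrac12\mathbf E^{\mathbf Q}\|\psi^n\|_{L^2}^2=\mathbf E^{\mathbf Q}\log\mathcal E_n\le\log\mathbf E^{\mathbf Q}\mathcal E_n\le J.\qquad∎$$

### 2.3. Differential equations driven by fBm

Fix $p_H>1/H$, with $p_H<1+\rho$ in case (II) and $p_H<4$ in case (III). In case (II), $X$ has finite $p_H$-variation and the integral in (1.1) is a Young integral. In case (III), $X$ solves the rough differential equation driven by the Young pairing of $A$ with the canonical lift of $B$.

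Let $w(s,u)$ be the $p_H$-variation norm of $B$ on $[s,u]$. In case (III), use the homogeneous norm of the lift. We need three standard facts from [17]. First, by scaling and Fernique's estimate,

$$\mathbf P\big(w(s,u)>x(u-s)^H\big)\le Ce^{-cx^2}.\tag{2.3}$$

Second, under any shift, the translation estimate for rough paths [17, Sections 9.4 and 15.8] gives

$$w(s,u)\le C\big(\tilde w(s,u)+\|h\|_{q_H\text{-var};[s,u]}\big).\tag{2.4}$$

Third, there is $c_0>0$ such that, whenever $\omega:=w(s,u)+|A|_{s,u}\le c_0$,

$$|X_{s,u}-\sigma(X_s)B_{s,u}-A_{s,u}|\le C\omega^{1+\rho}.\tag{2.5}$$

In particular $|X_{s,u}|\le C\omega$. Estimate (2.5) follows from Young's inequality in case (II), and from Davie's estimate [17, Chapter 10] in case (III). In case (I) its left side vanishes for all $\omega$.

### 2.4. Two inequalities for adapted processes

The first inequality below is Garsia's lemma [13, Chapter VI]. The second is the John–Nirenberg inequality (see [23]).

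**Lemma 2.3.** *Let $U$ be continuous and adapted, with $U_0=0$.*

*(i) If $U$ is nondecreasing and $\mathbf E_s[U_{s,1}]\le\mathbf E_s[Y]$ for all $s$, then $\|U_1\|_{L^n}\le n\|Y\|_{L^n}$ for $n\ge1$.*

*(ii) If $\mathbf E_T|U_{T,1}|\le M$ for all stopping times $T$, then $\mathbf E_T\exp(c|U_{T,1}|/M)\le2$, with $c$ universal.*

Conditional bounds at deterministic times will be extended to stopping times in the usual way, by discrete approximation from above.

## 3. Discretization procedure

No equation is involved in this section. Let $X$ and $S$ be continuous adapted processes with values in $\mathbb R^m$ and $\mathbb R^{m\times d}$, such that $\lambda\,\mathrm{Id}\le SS^*\le\Lambda\,\mathrm{Id}$. Fix $\nu>0$ and $t\in(0,1]$. For $\tau_k:=2^{-k}\le t$, set $s_k=t-\tau_k$ and

$$F_k=X_{s_k}+S_{s_k}\mathbf E_{s_k}[B_{s_k,t}],\qquad\zeta_k=\tau_k^{-H}\big|\mathbf E_{s_k}[B_{s_k,t}]\big|.$$

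Each $\zeta_k$ is the norm of a centered Gaussian vector with covariance at most $\mathrm{Id}$. In particular, $F_k\to X_t$ in probability. Let $\Gamma_k$ be the random Gaussian density with mean $F_k$ and covariance $v(s_k,t)S_{s_k}S_{s_k}^*$. The error at step $k$ is measured by

$$e_k=\tau_k^{-H}\big|X_{s_k,s_{k+1}}-S_{s_k}B_{s_k,s_{k+1}}\big|+|S_{s_k,s_{k+1}}|(1+\zeta_{k+1}),\qquad\delta_k=\big(e_k\wedge1-\tfrac12\tau_k^\nu\big)_+.$$

### 3.1. One step

Let $\gamma_k$ be the centered Gaussian density with covariance $L_0\tau_k^{2H}\mathrm{Id}$, where $L_0$ is a large constant.

**Lemma 3.1.** *There is a random probability density $\Gamma_k'$ such that $\mathbf E_{s_k}\Gamma'_k=\Gamma_k$ and*

$$|\Gamma_{k+1}-\Gamma_k'|\le C\tau_k^\nu\,\gamma_k*\Gamma'_k+C\delta_k\,\gamma_k*(\Gamma_{k+1}+\Gamma_k').\tag{3.1}$$

*Proof.* Put $\eta_k=\tau_k^{-H}(\mathbf E_{s_{k+1}}B_t-\mathbf E_{s_k}B_t)$. This Gaussian vector is independent of $\mathcal F_{s_k}$, and its covariance lies between $c\,\mathrm{Id}$ and $\mathrm{Id}$. Let $\Gamma'_k$ be Gaussian with mean $F'_k=F_k+\tau_k^HS_{s_k}\eta_k$ and covariance $v(s_{k+1},t)S_{s_k}S_{s_k}^*$. Gaussian convolution gives $\mathbf E_{s_k}\Gamma'_k=\Gamma_k$. Moreover,

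$$F_{k+1}-F_k'=X_{s_k,s_{k+1}}-S_{s_k}B_{s_k,s_{k+1}}+S_{s_k,s_{k+1}}\mathbf E_{s_{k+1}}[B_{s_{k+1},t}],$$

so that

$$|F_{k+1}-F_k-\tau_k^HS_{s_k}\eta_k|\le e_k\tau_k^H.\tag{3.2}$$

The covariances of $\Gamma_{k+1}$ and $\Gamma'_k$ are comparable to $\tau_k^{2H}\mathrm{Id}$ and differ by at most $Ce_k\tau_k^{2H}$.

Suppose $e_k\le1$. Interpolating linearly between the two means and between the two covariances gives

$$|\Gamma_{k+1}-\Gamma'_k|(y)\le Ce_k\tau_k^{-Hm}\exp\big(-c|y-F'_k|^2/\tau_k^{2H}\big)\le Ce_k\,\gamma_k*\Gamma'_k(y),$$

provided $L_0$ is large. Since $e_k\le\tau_k^\nu+\delta_k$, this proves (3.1). If $e_k>1$, then $\delta_k\ge1/2$, and it suffices to note that each of the two densities is at most $C$ times its convolution with $\gamma_k$. ∎

### 3.2. Summing the steps

**Proposition 3.2.** *Let $\tau_j\le t$ and $G\in\mathcal F_{s_j}$.*

*(i) For every stopping time $T$ and every Borel $f\ge0$ with $\|f\|_\alpha\le1$,*

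$$\mathbf E\big[\mathbf 1_G\mathbf 1_{\{t\le T\}}f(X_t)\big]\le C\,\mathbf E\Big[\mathbf 1_G\Big(\tau_j^{-H\alpha}+\sum_{k\ge j}\tau_k^{-H\alpha}\delta_k\mathbf 1_{\{s_{k+1}\le T\}}\Big)\Big].\tag{3.3}$$

*(ii) Put $\Sigma_k=\sum_{i\ge k}\tau_i^{-Hm}\mathbf E\delta_i$, and suppose $\Sigma_j<\infty$. Then $\mathbf P(G\cap\{X_t\in\cdot\})$ has a continuous density $p^G$. For $k\ge j$,*

$$\big\|p^G-\mathbf E[\mathbf 1_G\Gamma_k]\big\|_\infty\le C\tau_k^\nu\big(\tau_j^{-Hm}\mathbf P(G)+\Sigma_j\big)+C\Sigma_k.\tag{3.4}$$

*Proof.* (i) For $\mu\ge0$, let $\mathcal N(\mu)=\sup\{\int f\mu:f\ge0,\ \|f\|_\alpha\le1\}$. This functional is monotone and sublinear, and it dominates a multiple of the mass. It does not increase under convolution with a probability density. Covering $\mathbb R^m$ by balls of radius $\tau_k^H$ gives $\mathcal N(\gamma_k)\le C\tau_k^{-H\alpha}$.

Put $\mu_k=\mathbf E[\mathbf 1_G\mathbf 1_{\{s_k\le T\}}\Gamma_k]$. By Lemma 3.1 and $\mathbf 1_{\{s_{k+1}\le T\}}\le\mathbf 1_{\{s_k\le T\}}$, we have $\mu_{k+1}\le\mu_k+\epsilon_k$, where

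$$\epsilon_k=C\tau_k^\nu\,\gamma_k*\mu_k+C\,\mathbf E\big[\mathbf 1_G\mathbf 1_{\{s_{k+1}\le T\}}\delta_k\,\gamma_k*(\Gamma_{k+1}+\Gamma'_k)\big].$$

Therefore

$$\mathcal N(\epsilon_k)\le C\tau_k^\nu\mathcal N(\mu_k)+C\tau_k^{-H\alpha}\mathbf E\big[\mathbf 1_G\mathbf 1_{\{s_{k+1}\le T\}}\delta_k\big].$$

Also $\mathcal N(\mu_j)\le C\tau_j^{-H\alpha}\mathbf P(G)$ and $\prod_k(1+C\tau_k^\nu)<\infty$. By the discrete Gronwall lemma, $\sup_k\mathcal N(\mu_k)+\sum_k\mathcal N(\epsilon_k)$ is bounded by the right side of (3.3), which we may assume finite.

The measures $\mu_k$ converge weakly to $\mathbf P(G\cap\{t\le T\}\cap\{X_t\in\cdot\})$. This limit is thus dominated by the finite measure $\mu_j+\sum_k\epsilon_k$, which proves (3.3).

(ii) Take $T=\infty$. Now $|\mu_{k+1}-\mu_k|\le\epsilon_k$. Repeat the argument with the supremum norm in place of $\mathcal N$, using $\|\gamma_k\|_\infty\le C\tau_k^{-Hm}$. This gives $\sup_k\|\mu_k\|_\infty\le C(\tau_j^{-Hm}\mathbf P(G)+\Sigma_j)$. Summing $\|\epsilon_i\|_\infty$ over $i\ge k$ shows that the continuous functions $\mu_k$ converge uniformly, and gives (3.4). ∎

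### 3.3. From small balls to densities

**Theorem 3.3.** *Suppose that, for all $t$ and $k$,*

$$\mathbf P\big(e_k>\tfrac12\tau_k^\nu\big)\le C\exp(-c\tau_k^{-c}).\tag{3.5}$$

*Then $X_t$ has a density $p_t$, and there are constants $\eta,L,R_0>0$ with the following properties.*

*(i) We have $|p_t(y)-p_t(z)|\le Ct^{-Hm}(|y-z|/t^H)^\eta$ and*
$$p_t(y)\le Ct^{-Hm}\,\mathbf P(|X_t-y|\le t^H)^{\eta/(\eta+m)}.$$

*(ii) If $R\ge R_0$ and $\mathbf P(|X_t-y|\le R^{-L}t^H)\ge e^{-R^2}$, then $p_t(y)\ge t^{-Hm}e^{-CR^2}$.*

*Proof.* (i) Apply (3.4) with $G=\Omega$ and $t/2<\tau_j\le t$. This gives $\|p_t\|_\infty\le Ct^{-Hm}$ and $\|p_t-\mathbf E\Gamma_k\|_\infty\le C\tau_k^\nu t^{-Hm}$. The function $\mathbf E\Gamma_k$ is Lipschitz with constant $C\tau_k^{-H(m+1)}$. Optimizing in $k$ gives the Hölder bound, with $\eta=\nu/(\nu+H(m+1))$. Averaging over a ball of radius $xt^H$, for $x\le1$, now gives

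$$p_t(y)\le Ct^{-Hm}\big(x^\eta+x^{-m}\mathbf P(|X_t-y|\le t^H)\big).$$

It remains to optimize in $x$.

(ii) Choose $k$ with $tR^{-L/H}/2<\tau_k\le tR^{-L/H}$. Let $E$ be the event that $e_i>\tau_i^\nu/2$ for some $i\ge k$. By (3.5), $\mathbf P(E)+\Sigma_k\le e^{-R^3}$ if $L$ and $R_0$ are large. Outside $E$, summing (3.2) gives

$$|X_t-F_k|\le C\tau_k^H\Big(1+\sum_{i\ge k}2^{(k-i)H}|\eta_i|\Big).$$

The last sum has Gaussian tails. The assumption therefore implies

$$\mathbf P(|F_k-y|\le C_1R\tau_k^H)\ge\tfrac12e^{-R^2}$$

for a large constant $C_1$. On this event, $F_k+\tau_k^HS_{s_k}\eta_k$ lies within $\tau_k^H/2$ of $y$ with $\mathcal F_{s_k}$-conditional probability at least $e^{-CR^2}$. By (3.2), the event $G=\{|F_{k+1}-y|\le\tau_k^H\}$ satisfies

$$\mathbf P(G)\ge\tfrac12e^{-(C+1)R^2}-e^{-R^3}\ge e^{-C_2R^2}.$$

On $G$ we have $\Gamma_{k+1}(y)\ge c\tau_{k+1}^{-Hm}$. Estimate (3.4), with both indices equal to $k+1$, yields

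$$p_t(y)\ge p^G(y)\ge(c-C\tau_{k+1}^\nu)\,\tau_{k+1}^{-Hm}\,\mathbf P(G)-Ce^{-R^3}.$$

This proves the claim when $R_0$ is large. ∎

## 4. Estimates on the drift

Assume Hypotheses 1.1 and 1.2, and let $X$ be a weak solution. Let $\mathbf Q$ be a shift whose path $h$ has finite variation. The choice $\mathbf Q=\mathbf P$, $h=0$ is allowed. We apply Section 3 under $\mathbf Q$, with the fBm $\tilde B$, with $S=\sigma(X)$, and with $\nu=\min\{H\rho,\kappa\}/8$. No constant below depends on $\mathbf Q$.

### 4.1. A self-improving inequality

Define the events

$$\Omega_{t,k}=\big\{\tilde w(s_k,s_{k+1})\le\tau_k^{H-\nu},\ \tilde\zeta_{k+1}\le\tau_k^{-\nu}\big\}\in\mathcal F_{s_{k+1}}.$$

By (2.3),

$$\mathbf Q(\Omega_{t,k}^c)\le C\exp(-c\tau_k^{-2\nu}).\tag{4.1}$$

**Lemma 4.1.** *There is $\tau_*>0$ such that, for $\tau_k\le\tau_*$ and $I=[s_k,s_{k+1}]$,*

$$e_k\wedge1\le\tfrac14\tau_k^\nu+C\tau_k^{-H}\big(|A|_I+|h|_I\big)\qquad\text{on }\Omega_{t,k}.$$

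*Proof.* Put $V=|A|_I+|h|_I$. There is nothing to prove if $V>\tau_k^H$. Otherwise (2.4) gives $w(I)+|A|_I\le C\tau_k^{H-\nu}\le c_0$. By (2.5),

$$|X_I-S_{s_k}\tilde B_I|\le CV+C\tau_k^{(H-\nu)(1+\rho)},\qquad|S_I|\le C\tau_k^{(H-\nu)\rho}.$$

Hence $e_k\le C\tau_k^{-H}V+C\tau_k^{H\rho-2\nu}$. Since $H\rho-2\nu>\nu$, the result follows. ∎

For $\Delta\le\tau_*$, set

$$Z^\Delta_u=\sum_{k:\,\tau_k\le\Delta}\tau_k^{-H\alpha}\int_{\tau_k}^1\beta(t)\,\mathbf 1_{\Omega^c_{t,k}}\,\mathbf 1_{\{t-\tau_k/2\le u\}}\,dt,\qquad\mathfrak m(s,u)=(u-s)^{1/q'-H\alpha}\|\beta\|_{L^q(s,u)}.$$

The process $Z^\Delta$ is continuous, adapted and nondecreasing. Note that $1/q'-H\alpha=H+\kappa$. By (4.1) and Minkowski's inequality, for $n\ge1$,

$$\|Z^\Delta_{s,u}\|_{L^n(\mathbf Q)}\le C(u-s)^{1/q'}\sum_k\tau_k^{-H\alpha}e^{-c\tau_k^{-2\nu}/n}\le Cn^C(u-s)^{H+\kappa}.\tag{4.2}$$

**Proposition 4.2.** *After decreasing $\tau_*$, the following holds for $\Delta\le\tau_*$, for $s\le u\le s+\Delta$, and for every stopping time $T$:*

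$$\mathbf E^{\mathbf Q}_s|A|_{s\wedge T,u\wedge T}\le C\,\mathfrak m(s,u)+C\,\mathbf E^{\mathbf Q}_s\big[Z^\Delta_{s\wedge T,u\wedge T}\big]+C\Delta^\kappa\,\mathbf E^{\mathbf Q}_s|h|_{s,u}.\tag{4.3}$$

*Proof.* By localization and monotone convergence, we may assume that $|A|_{0,T}$ is bounded. Let $f=|b|$ if $b$ is a function, and $f=|b^\varepsilon|$ otherwise. In both cases $\|f(t,\cdot)\|_\alpha\le\beta(t)$.

Fix $G\in\mathcal F_s$. For $t\in(s,u]$, apply (3.3) with $(t-s)/2<\tau_j\le t-s$. Lemma 4.1 gives

$$\delta_k\le\mathbf 1_{\Omega_{t,k}^c}+C\tau_k^{-H}V_{s_k,s_{k+1}},\qquad V_z:=|A|_{0,z}+|h|_{0,z}.$$

Integrate in $t$. The leading term contributes at most $C\int_s^u\beta(t)(t-s)^{-H\alpha}dt\le C\mathfrak m(s,u)$. The indicators contribute at most $CZ^\Delta_{s\wedge T,u\wedge T}$.

For the last term, a given time belongs to $[t-\tau_k,t-\tau_k/2]$ only for $t$ in an interval of length $\tau_k/2$. By the inequality of Hölder and Fubini's theorem, this term contributes at most

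$$C\sum_{\tau_k\le\Delta}\tau_k^{-H-H\alpha}\,\tau_k^{1/q'}\|\beta\|_{L^q}\,V_{s\wedge T,u\wedge T}\le C\Delta^\kappa\,V_{s\wedge T,u\wedge T}.$$

Altogether,

$$\mathbf E^{\mathbf Q}\Big[\mathbf 1_G\int_{s\wedge T}^{u\wedge T}f(t,X_t)\,dt\Big]\le C\,\mathbf E^{\mathbf Q}\Big[\mathbf 1_G\big(\mathfrak m(s,u)+Z^\Delta_{s\wedge T,u\wedge T}+\Delta^\kappa V_{s\wedge T,u\wedge T}\big)\Big].$$

The integral on the left can be replaced by $|A|_{s\wedge T,u\wedge T}$. For measures, this uses the lower semicontinuity of the variation and Fatou's lemma as $\varepsilon\to0$. When $C\tau_*^\kappa\le1/2$, the variation of $A$ on the right is absorbed by the left side. ∎

**Corollary 4.3.** *For all $s<u$ and $n\ge1$,*

$$\big\||A|_{s,u}\big\|_{L^n(\mathbf Q)}\le Cn^C(u-s)^\kappa\Big((u-s)^H+\big\||h|_{s,u}\big\|_{L^n(\mathbf Q)}\Big).\tag{4.4}$$

*Moreover, (3.5) holds under $\mathbf P$.*

*Proof.* Splitting the interval into boundedly many pieces, we may assume $\Delta:=u-s\le\tau_*$. Apply Lemma 2.3(i) to the variation of $A$ on $[s,u]$, with
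$$Y=C\big(\mathfrak m(s,u)+Z^\Delta_{s,u}+\Delta^\kappa|h|_{s,u}\big).$$
Its hypothesis follows from (4.3), and (4.2) then gives (4.4).

For $h=0$, (4.4) implies $\mathbf P(|A|_{s,u}>x(u-s)^{H+\kappa})\le C\exp(-cx^c)$. Since $\nu<\kappa$, this estimate, (4.1) and Lemma 4.1 give (3.5). ∎

Theorem 3.3 therefore applies to $X$. In particular, $X_t$ has a Hölder continuous density.

### 4.2. The tail of the drift

**Proposition 4.4.** *Let $H<1/2$. For $t\in(0,1]$ and all integers $N\ge1/\tau_*$,*

$$\mathbf P\big(|A|_{0,t}>Ct^HN^{H\alpha}\big)\le2e^{-N}.$$

*Proof.* Put $\Delta=t/N$ and $M=t^HN^{H\alpha-1}$. In this proof, $\Omega_{z,k}$ and $Z=Z^\Delta$ are defined under $\mathbf P$, that is, from $B$.

*Step 1: $\mathbf P(Z_t>C_1NM)\le e^{-N}$ for a large constant $C_1$.* Suppose not, and let $\mathbf Q$ be $\mathbf P$ conditioned on this event. Lemmas 2.1(iii) and 2.2(ii) give $\mathbf E^{\mathbf Q}\mathfrak e(0,1)\le CN$.

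We have $\mathbf E_u[B_{u,z}]=B_{u,z}-\int_u^zK(z,\cdot)\,dW$. Hence, at terminal time $z$,
$$\zeta_{k+1}\le\tilde\zeta_{k+1}+2\,\mathfrak e(z-\tau_k,z)^{1/2}.$$
Together with (2.4), this shows that $\Omega^c_{z,k}\subset\{\mathfrak e(z-\tau_k,z)>c\}$, up to an event of $\mathbf Q$-probability at most $C\exp(-c\tau_k^{-2\nu})$.

By superadditivity, the set of $z$ with $\mathfrak e(z-\tau_k,z)>c$ has Lebesgue measure at most $C\tau_k\mathfrak e(0,1)$. The inequalities of Hölder and Jensen give

$$C_1NM\le\mathbf E^{\mathbf Q}Z_t\le Ct^{1/q'}+C\sum_{\tau_k\le t/N}\tau_k^{-H\alpha}(N\tau_k)^{1/q'}\le CNM.$$

This is a contradiction for $C_1$ large.

*Step 2: conclusion.* Divide $[0,t]$ into at most $2N$ blocks of length at most $\Delta$, on each of which the $L^q$ norm of $\beta$ is at most $N^{-1/q}\|\beta\|_{L^q}$. On each block, $\mathfrak m\le CM$.

Let $T_0=0$. Let $T_{i+1}\le t$ be the first time after $T_i$ at which a block ends or $Z$ has increased by $M$. Apply (4.3) with $h=0$ and $T=T_{i+1}$. It shows that the variation of $A$ on $[T_i,T_{i+1}]$ satisfies the hypothesis of Lemma 2.3(ii) with constant $CM$. Successive conditioning gives

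$$\mathbf E\exp\big(c|A|_{0,T_n}/M\big)\le2^n.$$

On $\{Z_t\le C_1NM\}$, we have $T_n=t$ for $n=\lceil(C_1+2)N\rceil$. Markov's inequality and Step 1 finish the proof. ∎

## 5. Upper bound

*Proof of (1.4).* Put $D=|y-a|$. By Theorem 3.3(i), we may assume that $r$ is large, and it suffices to bound the probability of $E=\{|X_t-a|\ge D/2\}$. Write $\mathbf P(E)=e^{-J}$. We may assume $J<\infty$.

If $H\ge1/2$, let $\mathbf Q=\mathbf P(\,\cdot\,|E)$. Lemmas 2.1(ii) and 2.2(ii), together with (4.4), give $\mathbf E^{\mathbf Q}|A|_{0,t}\le Ct^H(1+J^{1/2})$.

If $H<1/2$, use Proposition 4.4 with $N=\lceil J+2+1/\tau_*\rceil$. The event $E\cap\{|A|_{0,t}\le Ct^HN^{H\alpha}\}$ has probability at least $\mathbf P(E)/2$. Let $\mathbf Q$ be $\mathbf P$ conditioned on it.

In both cases $\mathbf Q(E)=1$, and

$$\mathbf E^{\mathbf Q}\|h\|^2_{\mathcal H}\le2J+2,\qquad\mathbf E^{\mathbf Q}|A|_{0,t}\le Ct^H\big(1+J^{1/2}+J^{H\alpha}\big).\tag{5.1}$$

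Put $x=\|h\|_{q_H\text{-var};[0,t]}$. By Lemma 2.1, $x\le Ct^H\|h\|_{\mathcal H}$. We claim that

$$|X_t-a|\le C\big(\tilde w(0,t)+\tilde w(0,t)^{p_H}+|A|_{0,t}+x+x^{q_H}\big),\tag{5.2}$$

and that the term $x^{q_H}$ can be omitted in case (I).

Case (I) is immediate. In the other cases we use the counting argument of [11]. The function

$$\chi(s,u)=\tilde w(s,u)^{p_H}+|A|_{s,u}+\|h\|^{q_H}_{q_H\text{-var};[s,u]}$$

is continuous and superadditive. By (2.4), there is $c_1>0$ such that (2.5) applies whenever $\chi(s,u)\le c_1$. If $\chi(0,t)\le c_1$, then (2.4) and (2.5) give (5.2) directly. Otherwise $[0,t]$ splits into at most $2\chi(0,t)/c_1$ intervals with $\chi\le c_1$, and $X$ moves by at most $C$ on each. This proves (5.2).

Take $\mathbf Q$-expectations in (5.2). By (5.1) and $q_H\le2$,

$$D\le Ct^H\big(1+J^{1/2}+J^{H\alpha}\big)+C(t^{2H}J)^{q_H/2},$$

without the last term in case (I). For large $r$, one of the terms involving $J$ is at least $cD$. Hence $J\ge cr^2$, or $J\ge cr^{1/(H\alpha)}$, or, in cases (II) and (III),

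$$J\ge c\,t^{-2H}D^{2/q_H}=c\,r^2D^{-(1-2H)_+}.$$

Theorem 3.3(i) now gives (1.4). ∎

## 6. Lower bound

*Proof of (1.3).* Let $L$ be as in Theorem 3.3(ii). We use constants $\varepsilon,N_0,r_0$, chosen in this order. In this section, replace $r$ by $\max\{r,r_0\}$ and put $D=rt^H$. Then $|y-a|\le D\le r$. Set

$$N=N_0\ \text{ in case (I)},\qquad N=\lceil N_0(1+D)\rceil\ \text{ otherwise}.$$

We shall prove that

$$\mathbf P\big(|X_t-y|\le r^{-2L}t^H\big)\ge\tfrac14e^{-R_1^2},\qquad R_1=C_1\,rN^{(H-1/2)_+},\tag{6.1}$$

with $C_1\ge1$ independent of $r_0$. For large $r_0$ we have $R_0\le2R_1\le r^2$. Theorem 3.3(ii) with $R=2R_1$ then gives (1.3).

*Step 1: the partition.* Put $\tau=t/(N+1)$, and let $k_0$ be the least integer with $2^{-k_0H}\le r^{-2L-2}$. Divide $[0,t]$ into consecutive intervals $I_j=[u_j,u_{j+1}]$, $1\le j\le N+k_0$, as follows. The first $N$ have length $\tau$. For $1\le k<k_0$, the interval $I_{N+k}$ has length $2^{-k}\tau$. The last one has length $2^{1-k_0}\tau$. Attach to them the radii

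$$\ell_j=\frac{4D}N\quad(j\le N),\qquad\ell_{N+k}=\frac{4D}N\,2^{-k(H+\varepsilon)}\quad(1\le k\le k_0).$$

Fix $\varepsilon'\in(0,H/2]$. Choose $\varepsilon\in(0,1)$ so small that $2^{-\varepsilon k_0}\ge cr^{-\varepsilon'}$. Since $N\le4N_0r$, for all $j$ we have

$$\ell_j|I_j|^{-H}\ge c\,r^{1-\varepsilon'}N^{H-1}\ge c(N_0)\,r^{H/2}.\tag{6.2}$$

*Step 2: the control.* Let $\Pi_j$ be the projection onto the closed ball of radius $\ell_j$ centered at $0$. Define

$$\xi_j=\big(\sigma^*(\sigma\sigma^*)^{-1}\big)(X_{u_j})\,\Pi_j(y-X_{u_j}),\qquad h=\sum_j\xi_j\phi^{I_j}.$$

The path $h$ is adapted, with $h_{I_j}=\xi_j$ and $|h|_{I_j}\le C\ell_j$. Apply Lemma 2.1(i) to the first $N$ intervals together, and to each later interval separately. This gives

$$\|h\|_{\mathcal H}\le CrN^{(H-1/2)_+}+CrN^{H-1}\sum_{k\ge1}2^{-\varepsilon k}\le R_1.$$

Let $\mathbf Q$ be the corresponding shift. Call step $j$ *successful* if

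$$|X_{I_j}-\Pi_j(y-X_{u_j})|\le\ell_j/4.$$

In that case,

$$|X_{u_{j+1}}-y|\le\big(|X_{u_j}-y|-\ell_j\big)_++\ell_j/4.$$

Suppose all steps are successful. Since $|a-y|\le N\ell_1/4$, the first $N$ steps give $|X_{u_{N+1}}-y|\le\ell_N/4$. Since $\ell_{j+1}\ge\ell_j/4$, induction gives

$$|X_t-y|\le\ell_{N+k_0}/4\le Dr^{-2L-2}\le r^{-2L}t^H.$$

By Lemma 2.2(i), (6.1) will follow if all steps are successful with $\mathbf Q$-probability at least $1/2$.

*Step 3: probability of success.* We have

$$X_{I_j}-\Pi_j(y-X_{u_j})=\sigma(X_{u_j})\tilde B_{I_j}+A_{I_j}+\mathrm{Rem}_j,$$

where $\mathrm{Rem}_j$ is the remainder estimated in (2.5). Suppose that

$$\tilde w(I_j)\le c_2\ell_j,\qquad|A|_{I_j}\le\ell_j/16,\tag{6.3}$$

with $c_2$ small enough that the first term is at most $\ell_j/16$. In case (I), $\mathrm{Rem}_j=0$. In the other cases, (2.4) gives $w(I_j)+|A|_{I_j}\le C\ell_j\le C/N_0$. For $N_0$ large, (2.5) then gives $|\mathrm{Rem}_j|\le C\ell_j^{1+\rho}\le\ell_j/16$. Thus (6.3) implies success.

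For large $r_0$, (6.2) gives $|I_j|^H\le\ell_j$. Apply (4.4) with a fixed $n\ge2/\kappa$. Markov's inequality yields

$$\sum_j\mathbf Q\big(|A|_{I_j}>\ell_j/16\big)\le C\sum_j|I_j|^2\le C/N_0.$$

This is at most $1/4$ for $N_0$ large. Finally, by (2.3) and (6.2),

$$\sum_j\mathbf Q\big(\tilde w(I_j)>c_2\ell_j\big)\le C(N+k_0)\exp(-cr^H).$$

This is at most $1/4$ for $r_0$ large. The proof of Theorem 1.3 is complete. ∎

## 7. Additive noise with distributional drift

*Proof of Theorem 1.5.* We may assume $\vartheta<1$.

*Step 1: the bounds (1.6).* Divide $[s,u]$ into $n$ equal parts and apply Lemma 2.3(ii) on each. This gives $\mathbf E\exp(c\,n^\vartheta|A_{s,u}|/(u-s)^\vartheta)\le2^n$. Optimizing in $n$,

$$\mathbf P\big(|A_{s,u}|>x(u-s)^\vartheta\big)\le C\exp\big(-cx^{1/(1-\vartheta)}\big).\tag{7.1}$$

With $S=\sigma$, we have $e_k=\tau_k^{-H}|A_{s_k,s_{k+1}}|$. So (3.5) holds with $\nu=(\vartheta-H)/2$. Since $1/(1-\vartheta)>2$ and $\vartheta>H$, the variable $(X_t-a)/t^H$ has Gaussian tails, uniformly in $t$. Theorem 3.3(i) gives the upper bound.

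For the lower bound, repeat Section 6 in case (I). Only the estimate on $A$ in Step 3 must be replaced, and only the increments $A_{I_j}$ matter. Choose $\varepsilon'$ so small that $\theta:=(1-\varepsilon')/(1-\vartheta)>2$. Lemma 2.2(i), the first inequality in (6.2), and (7.1) give

$$\mathbf Q\big(|A_{I_j}|>\ell_j/16\big)^2\le C\exp\big(Cr^2-cr^\theta\big).$$

There are $O(\log r)$ steps, so these probabilities sum to at most $1/4$ for large $r_0$.

*Step 2: distributional drifts.* Let $b$ be bounded and Lipschitz in space, with $\sup_t\|b(t,\cdot)\|_{C^\gamma}\le M$. Put $\vartheta=1+H\gamma$, so that $\vartheta>(1+H)/2$. We check (1.5), with a constant depending on $b$ only through $M$. This is the a priori estimate of [18], and we recall its proof by stochastic sewing [22].

Let $[A]$ be the least deterministic constant such that $(\mathbf E_s|A_{s,u}|^2)^{1/2}\le[A](u-s)^\vartheta$ whenever $u-s\le\Delta$. It is finite because $b$ is bounded. Define

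$$\Xi(s,u)=\int_s^u\mathbf E_s\big[b(z,a+A_s+\sigma B_z)\big]\,dz.$$

By (2.1) and Gaussian smoothing, $x\mapsto\mathbf E_s[b(z,x+\sigma B_z)]$ is bounded by $CM(z-s)^{H\gamma}$, and its Lipschitz constant is at most $CM(z-s)^{H\gamma-H}$. Hence, for $s<z<u\le s+\Delta$,

$$|\Xi(s,u)|\le CM(u-s)^\vartheta,\qquad\big|\mathbf E_s[\Xi(s,z)+\Xi(z,u)-\Xi(s,u)]\big|\le CM[A](u-s)^{2\vartheta-H}.$$

Since $b$ is Lipschitz, the dyadic Riemann sums of $\Xi$ on $[s,u]$ converge to $A_{s,u}$ in $L^1$. Split the difference between levels $n$ and $n+1$ into martingale differences and their compensators. With $\tau=2^{-n}(u-s)$, its conditional $L^2$ norm is at most

$$CM\big(2^{n/2}\tau^\vartheta+[A]\,2^n\tau^{2\vartheta-H}\big).$$

These bounds are summable, because $\vartheta>1/2$ and $2\vartheta-H>1$. Thus $[A]\le CM(1+[A]\Delta^{\vartheta-H})$. Taking $\Delta$ small and then summing over subintervals proves (1.5).

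The bounds (1.6) and the Hölder estimate of Theorem 3.3(i) are uniform over such drifts. They pass to weak limits by the Arzelà–Ascoli theorem. ∎

## 8. Optimality

### 8.1. Failure of the Gaussian upper bound

*Proof of Theorem 1.4(i).* The drift consists of small balls that carry the solution along at high speed. Let $\mathbf u$ be a unit vector, and set

$$V_n=2^{n^2},\qquad\ell_n=V_n^{-1/\alpha},\qquad I_n=[2\cdot4^{-n},3\cdot4^{-n}],\qquad R_n=4^{-n}V_n.$$

For $n\ge n_0$, with $n_0$ large, define

$$b(t,z)=V_n\mathbf u\quad\text{if }t\in I_n\text{ and }\big|z-\mathbf u-(t-2\cdot4^{-n})V_n\mathbf u\big|\le\ell_n,$$

and put $b=0$ elsewhere. Then $\sup_t\|b(t,\cdot)\|_{L^p}<\infty$. Weak solutions exist by [7].

Let $J_n=[4^{-n},2\cdot4^{-n}]$ and $E_n=\{\sup_t|B_t-\phi^{J_n}(t)\mathbf u|<\ell_n/2\}$. On $E_n$, consider the path

$$Y_t=B_t+V_n\,|I_n\cap[0,t]|\,\mathbf u.$$

During $I_k$ with $k>n$, it stays near $0$, away from the $k$th ball. During $I_n$, it stays within $\ell_n/2$ of the center of the $n$th ball. During $I_k$ with $k<n$, it lies beyond the $k$th ball, since $R_n\ge R_k+1$. So $b(t,\cdot)=V_n\mathbf 1_{I_n}(t)\mathbf u$ within distance $\ell_n/2$ of $Y_t$.

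A first-exit argument shows that every solution equals $Y$ on $E_n$. In particular $|X_1|\ge R_n$ there. The Cameron–Martin formula, Lemma 2.1(i), and the small ball estimate $\mathbf P(\sup|B|<x)\ge\exp(-Cx^{-1/H})$ for $x\le1$ [25] give

$$\mathbf P(E_n)\ge\exp\big(-C4^{2nH}-C\ell_n^{-1/H}\big)=\exp\big(-R_n^{1/(H\alpha)+o(1)}\big).\qquad∎$$

### 8.2. The critical line

*Proof of Theorem 1.4(ii).* Let $\chi$ be a smooth cutoff, equal to $1$ on the unit ball and supported in the ball of radius $2$. Define

$$b_n^\pm(1-s,z)=\pm\frac{\log n}{ns}\,z\,\chi\Big(\frac z{s^H\log n}\Big)\quad\text{for }s\in[e^{-2n},e^{-n}],$$

and put $b_n^\pm=0$ at other times. On the critical line, $\|b_n^\pm(1-s,\cdot)\|_{L^p}\le Cn^{-1}(\log n)^Cs^{-1/q}$. Since $q>1$, the $L^q_tL^p_x$ norms tend to $0$.

The map $a\mapsto X_1$ is a diffeomorphism. Let $p_1^a$ be the density of $X_1$ when $X_0=a$, and let $Y^y$ be the solution with terminal value $Y^y_1=y$. Liouville's formula gives, for almost every $y$,

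$$\int p_1^a(y)\,da=\mathcal J_n^\pm(y):=\mathbf E\exp\Big(-\int_0^1\operatorname{div}b_n^\pm(t,Y^y_t)\,dt\Big),$$

and $\mathcal J_n^\pm$ is continuous. A uniform lower bound would keep $\mathcal J_n^\pm(0)$ away from $0$. A uniform upper bound would keep it bounded.

Let $G$ be the event that $|B_{1-s,1}|\le\frac12s^H\log n$ for all $s\in[e^{-2n},e^{-n}]$. By scaling and a union bound, $\mathbf P(G^c)\le Cn\exp(-c\log^2n)$. The drift accumulated over $[1-s,1]$ is at most $Cn^{-1}s^H\log^2n$. So on $G$, for large $n$, the path $Y^0$ stays where the cutoff equals $1$, and the divergence integrates to $\pm m\log n$. In all cases its integral is at most $C\log n$ in absolute value. Therefore

$$\mathcal J_n^\pm(0)=n^{\mp m}\,\mathbf P(G)+O\big(n^C\exp(-c\log^2n)\big).$$

This tends to $0$ for the plus sign and to $\infty$ for the minus sign. ∎

### 8.3. Large distances in the Young regime

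*Proof of Theorem 1.4(iii).* Suppose that $X$ increases by $4\pi$ over an interval $I$. We first show that, for some constant $\varepsilon_0>0$,

$$\|B-\ell\|_{p_H\text{-var};I}\ge\varepsilon_0\quad\text{for every linear path }\ell_t=t\,\mathbf v.\tag{8.1}$$

There is a subinterval $[s,u]$ on which $X_{s,u}=2$ and $\sigma(X)\cdot\mathbf v\le-|\mathbf v|/2$. Put $M=|\mathbf v|(u-s)$. Let $x$ be the $p_H$-variation norm of $X$ on $[s,u]$, and $\varepsilon$ that of $B-\ell$. By Young's inequality, the $p_H$-variation norm of $\int\sigma(X)\,d(B-\ell)$ is at most $C\varepsilon(1+x)$. Hence

$$x\le M+C\varepsilon(1+x),\qquad2\le-M/2+C\varepsilon(1+x).$$

These inequalities are incompatible if $C\varepsilon\le1/8$, which proves (8.1).

If $X_1\ge4\pi n$, there are $n$ nonoverlapping such intervals, and at least $n/2$ of them have length at most $2/n$. By Borell's inequality, outside an event of probability $e^{-R^2/2}$ we can write $B=g+h$, where $\|h\|_{\mathcal H}\le R$ and the $1/p_H$-Hölder norm of $g$ is at most $C$.

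For large $n$, the $p_H$-variation norm of $g$ on each short interval $I$ is at most $\varepsilon_0/2$. Apply (8.1) with $\mathbf v$ the mean of $\dot h$ on $I$. The Cauchy–Schwarz inequality gives

$$\frac{\varepsilon_0^2}4\le\Big(\int_I|\dot h-\mathbf v|\Big)^2\le|I|^{2H}\int_I\int_I\frac{|\dot h_s-\dot h_u|^2}{|s-u|^{2H}}\,ds\,du.$$

By (2.2), these double integrals sum to at most $C\|h\|_{\mathcal H}^2$. Thus $R^2\ge cn^{1+2H}$. Taking $R^2=cn^{1+2H}/2$ proves the result. ∎
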